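\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\rarm}{\widehat{arm}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coquinv}{coquinv}
\DeclareMathOperator{\South}{South}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A short proof of the compact formula]{A short proof of the compact queue inversion formula for the symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

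\begin{abstract}
Mandelshtam's compact formula expresses the Macdonald polynomial $P_\lambda(X;q,t)$ as a sum over sorted non-attacking tableaux, weighted by the queue inversion statistic. We give a short proof whose only outside input is that $P_\lambda$ is a monic eigenfunction of Macdonald's first difference operator.

The proof rests on one commutation relation between $t$-difference operators. Applied around a trace, it produces the weights of the tableaux. Applied at two adjacent sites, it produces the exchange relations that lead to the eigenvalue equation. The argument also gives the tableaux formula for the ASEP polynomials that Mandelshtam conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric Macdonald polynomials $P_\lambda(X;q,t)$ form a basis of the symmetric functions in $X=\{x_1,x_2,\ldots\}$ over $\Q(q,t)$ \cite{Mac95}. Haglund, Haiman, and Loehr \cite{HHL05} wrote them as sums over non-attacking tableaux. Other formulas come from the asymmetric simple exclusion process (ASEP) on a circle. Cantini, de Gier, and Wheeler \cite{CGW15} split $P_\lambda$ into the \emph{ASEP polynomials} $f_\mu$ and gave a matrix product formula for them. Corteel, Mandelshtam, and Williams \cite{CMW22} computed the $f_\mu$ with a variant of Martin's multiline queues \cite{Mar20}.

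This article concerns the following formula, whose tableaux encode Martin's original queues. The notation is explained in Section~\ref{sec:background}.

\begin{theorem}[{Mandelshtam \cite[Theorem 1.1]{Man24}}]\label{thm:main}
For every partition $\lambda$,
\begin{equation}\label{eq:main}
P_\lambda(X;q,t)=\sum_{\sigma}q^{\maj(\sigma)}t^{\coquinv(\sigma)}x^\sigma
\prod_{\substack{u,\,\South(u)\in\dg(\lambda)\\ \sigma(u)\ne\sigma(\South(u))}}
\frac{1-t}{1-q^{\leg(u)+1}t^{\rarm(u)+1}},
\end{equation}
where $\sigma$ runs over the coquinv-sorted quinv-non-attacking fillings of $\dg(\lambda)$.
\end{theorem}

We know of two earlier proofs, and both pass through the modified Macdonald polynomials. The one in \cite{Man24} begins with the queue inversion formula of Ayyer, Mandelshtam, and Martin \cite{AMM23}. Superization turns this into a sum over unsorted non-attacking fillings \cite{Man23}, which is then compressed by probabilistic operators satisfying a balance condition that is checked case by case. The proof of Jin and Lin \cite[Theorem 1.6]{JL26} combines superization with their equidistribution theorem for inversions and queue inversions.

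The proof below needs no modified Macdonald polynomials, no superization, and no operators on tableaux. We sum the weights over the bottom row of a tableau and find a trace that does not depend on the order of the columns of equal height. This step alone replaces the compression in \cite{Man24}. A short computation with the same operators then identifies the sum with $P_\lambda$. It also gives the following refinement, stated as \cite[Conjecture 5.6]{Man24}.

\begin{cor}\label{cor:asep}
Let $\mu=(\mu_1,\ldots,\mu_n)$ be a composition that sorts to $\lambda$. Then $f_\mu(x_1,\ldots,x_n;q,t)$ is the sum of those terms of \eqref{eq:main} that have entries at most $n$ and satisfy $\mu_{\sigma(1,j)}=\lambda_j$ for $1\le j\le\ell(\lambda)$.
\end{cor}

Several of the ideas we use are not new. Up to conventions, our operators are the $t$-boson operators of Prolhac, Evans, and Mallick \cite{PEM09} and of \cite{CGW15}, and recursion \eqref{eq:rec} is a form of the matrix product formula. Sums of multiline queue weights were identified with such traces by Martin \cite{Mar20} at $q=1$, and for general $q$ by Kuniba, Okado, and Scrimshaw \cite{KOS24}, whose work is the closest to ours. Carrying an operator around a trace is Gaudin's method for Wick's theorem \cite{Gau60}. The plan of verifying the qKZ relations row by row follows \cite{CMW22}, and obtaining the components of a family of operators by deformed commutators is familiar from vertex operators \cite{JM95}.

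Our contribution is the way these ideas are combined. The single relation \eqref{eq:key} yields exactly the weights in \eqref{eq:main}. Together with a Leibniz rule, it also yields the exchange relations, in place of the Yang--Baxter arguments of \cite{CGW15,KOS24} and the combinatorial induction of \cite{CMW22}. None of the formulas in those papers is assumed.

Section~\ref{sec:background} fixes notation and reproves a standard criterion for recognizing $P_\lambda$. Section~\ref{sec:operators} turns the tableaux sum into a recursion, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:comparison} treats the unsorted formula and Corollary~\ref{cor:asep}.

\section{Background}\label{sec:background}

\subsection{Combinatorial statistics and tableaux}
We follow the conventions of \cite{Man24}. The diagram $\dg(\lambda)$ has bottom-justified columns of heights $\lambda_1,\lambda_2,\ldots$, so row $r$ has $\lambda'_r$ cells. The cell in row $r$ and column $j$ is $(r,j)$. For $u=(r,j)$ with $r\ge2$, put
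\[
\South(u)=(r-1,j),\qquad \leg(u)=\lambda_j-r,\qquad \rarm(u)=\lambda'_{r-1}-j.
\]
Cells in the bottom row contribute no factor to the product in \eqref{eq:main}.

A \emph{filling} is a map $\sigma:\dg(\lambda)\to\mathbb Z_{>0}$. We set $x^\sigma=\prod_u x_{\sigma(u)}$, and $\maj(\sigma)$ is the sum of $\leg(u)+1$ over the cells with $\sigma(u)>\sigma(\South(u))$. A filling is \emph{(quinv-)non-attacking} if every row has distinct entries and $\sigma(r+1,j)\ne\sigma(r,l)$ whenever $j<l$. It is \emph{(coquinv-)sorted} if the top entries of the columns of each fixed height increase from left to right.

For two cells $(r,j),(r,l)$ with $j<l$, let $a=\sigma(r+1,j)$, $b=\sigma(r,j)$, and $c=\sigma(r,l)$, where $a=0$ if $(r,j)$ is the top of its column. The statistic $\coquinv(\sigma)$ counts the pairs of cells for which none of
\[
a\le b<c,\qquad c<a\le b,\qquad b<c<a
\]
holds. For $a\neq b$, let $C(a,b)$ be the open cyclic interval from $a$ to $b$: it is $\{c:a<c<b\}$ if $a<b$, and $\{c:c>a\text{ or }c<b\}$ if $a>b$. In a non-attacking filling $c\notin\{a,b\}$, so a pair is counted exactly when $a\ne b$ and $c\in C(a,b)$. In a sorted filling, no pair with $a=0$ is counted.

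We write $\wt(\sigma)$ for the summand in \eqref{eq:main}, and $\chi(A)\in\{0,1\}$ for the truth value of a statement $A$.

From now on, fix $n\ge\ell(\lambda)$ and allow only entries in $[n]=\{1,\ldots,n\}$. Pad $\lambda$ with zeros to length $n$, and let $S_n\lambda$ be its set of distinct rearrangements. Put $\supp\mu=\{i:\mu_i>0\}$.

\begin{defn}
A word $\beta=(\beta_1,\ldots,\beta_{\ell(\lambda)})$ with distinct letters in $[n]$ has \emph{type} $\mu\in S_n\lambda$ if $\mu_{\beta_j}=\lambda_j$ for all $j$. Let $F_\mu$ be the sum of $\wt(\sigma)$ over the sorted non-attacking fillings of $\dg(\lambda)$ whose bottom row has type $\mu$.
\end{defn}

Thus the right side of \eqref{eq:main}, in $n$ variables, is $\sum_{\mu\in S_n\lambda}F_\mu$.

\subsection{Macdonald polynomials and qKZ families}
We use the following facts from \cite[Chapter VI, \S\S3--4]{Mac95}. The polynomials $P_\lambda(x_1,\ldots,x_n;q,t)$ with $\ell(\lambda)\le n$ are a basis of the symmetric polynomials, the coefficient of $x^\lambda$ in $P_\lambda$ is $1$, and $f=P_\lambda$ satisfies
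\begin{equation}\label{eq:mac}
\sum_{i=1}^n\Big(\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\Big)f(x_1,\ldots,qx_i,\ldots,x_n)
=\Big(\sum_{i=1}^n q^{\lambda_i}t^{n-i}\Big)f.
\end{equation}
The eigenvalues are distinct, so every symmetric polynomial solving \eqref{eq:mac} is a scalar multiple of $P_\lambda$.

\begin{defn}\label{def:qkz}
Polynomials $(f_\mu)_{\mu\in S_n\lambda}$, homogeneous of degree $|\lambda|$, form a \emph{qKZ family} if they satisfy two conditions.
\begin{itemize}
\item[(E)] Fix $i<n$ and the entries of $\mu$ outside positions $i,i+1$. Write $x=x_i$, $y=x_{i+1}$, and $f_{ab}$ for $f_\mu$ with $(\mu_i,\mu_{i+1})=(a,b)$. Then
\[
f_{aa},\qquad f_{ab}+f_{ba},\qquad ty f_{ab}+x f_{ba}\qquad(a>b)
\]
are symmetric in $x$ and $y$.
\item[(C)] $f_{(\mu_n,\mu_1,\ldots,\mu_{n-1})}(qx_n,x_1,\ldots,x_{n-1})=q^{\mu_n}f_\mu(x_1,\ldots,x_n)$.
\end{itemize}
\end{defn}

The next lemma is known \cite{KT07,CGW15}; see \cite[Lemma 1.24]{CMW22}. We derive it from \eqref{eq:mac} so that the article is self-contained.

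\begin{lemma}\label{lem:qkz}
The sum $f=\sum_\mu f_\mu$ of a qKZ family is a scalar multiple of $P_\lambda$.
\end{lemma}

\begin{proof}
By (E), $f$ is symmetric. With $x=x_i$ and $y=x_{i+1}$, let $\bar g$ denote $g$ with $x$ and $y$ exchanged, and set
\[
T_i\,g=\frac{(tx-y)\bar g+(1-t)yg}{x-y},\qquad \mathcal S=\sum_{i=1}^n T_iT_{i+1}\cdots T_{n-1},
\]
where the last summand is the identity. The operator $T_i$ is linear over functions symmetric in $x,y$, with $T_i1=t$ and $T_ix=y$. Eliminating $\bar f_{ba}$ from the last two symmetries in (E) gives
\begin{equation}\label{eq:hecke}
T_if_{ab}=f_{ba}\qquad(a>b).
\end{equation}

Fix $c\ge0$ and put $h_i=\sum_{\mu:\,\mu_i\le c}t^{\#\{j>i\,:\,\mu_j\le c\}}f_\mu$. Then $T_ih_{i+1}=h_i$. Indeed, the terms of $h_{i+1}$ with $\mu_i\le c$ have a sum symmetric in $x,y$, which $T_i$ multiplies by $t$, and \eqref{eq:hecke} applies to the other terms. Hence
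\[
\mathcal Sh_n=h_1+\cdots+h_n=(1+t+\cdots+t^{k-1})f,\qquad k=\#\{i\le n:\lambda_i\le c\}.
\]
This is the identity
\[
\mathcal S\sum_\mu\varphi(\mu_n)f_\mu=\Big(\sum_i\varphi(\lambda_i)t^{n-i}\Big)f
\]
for $\varphi(a)=\chi(a\le c)$. By linearity it holds for $\varphi(a)=q^a$. By (C), the left side is then $\mathcal Sg_n$, where $g_i=f(x_1,\ldots,qx_i,\ldots,x_n)$.

It remains to see that $\mathcal Sg_n$ is the left side of \eqref{eq:mac}. Whenever $S_n$ permutes functions $g_1,\ldots,g_n$ as it permutes $x_1,\ldots,x_n$, expanding $\mathcal S$ gives $\mathcal Sg_n=\sum_i\rho_ig_i$, with $\rho_i\in\Q(t,x_1,\ldots,x_n)$ independent of the $g_i$. To find $\rho_i$, take $g_i=1/(1-vx_i)$ for a new variable $v$, and put $e_i=1-(1-t)g_i=(t-vx_i)g_i$. Then $T_ig_{i+1}=g_ig_{i+1}T_i(1-vx_i)=g_ie_{i+1}$, so
\[
(1-t)\sum_i\rho_ig_i=\sum_i(1-e_i)e_{i+1}\cdots e_n=1-e_1\cdots e_n.
\]
Multiplying by $1-vx_i$ and setting $v=1/x_i$ gives $\rho_i=\prod_{j\ne i}(tx_i-x_j)/(x_i-x_j)$.
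\end{proof}

\section{The operators $M_{ba}$}\label{sec:operators}

\subsection{Commutation relations}
Let $V=\Q(t)[z_1,z_2,\ldots]$, graded by $\deg z_a=a$. For $a,b\ge1$, define operators on $V$ by
\[
U_a\,g=\frac{g-g|_{z_a\mapsto tz_a}}{z_a},\qquad
K_b\,g=g|_{z_c\mapsto tz_c\text{ for all }c\ge b},\qquad
D_b=z_{b-1}K_b,
\]
and set $U_0=z_0=1$. The $U$'s commute with one another, as do the $K$'s. The operator $U_a$ commutes with $z_c$ for $c\ne a$, and $K_b$ commutes with $z_a$ and $U_a$ for $a<b$. The remaining relations are
\[
U_az_a-tz_aU_a=1-t\quad(a\ge0),\qquad U_aK_b=tK_bU_a,\quad K_bz_a=tz_aK_b\quad(a\ge b).
\]
The bracket $[A,D]_j=(AD-t^jDA)/(1-t)$ obeys the Leibniz rule
\begin{equation}\label{eq:leibniz}
[AB,D]_{i+j}=A\,[B,D]_j+t^j\,[A,D]_i\,B.
\end{equation}

\begin{defn}
For $a\ge0$, let $M_{0a}=U_a$, and for $b\ge1$ let
\begin{equation}\label{eq:M}
M_{ba}=[U_a,D_b]_1=
\begin{cases}
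D_bU_a,&a<b-1,\\
K_b,&a=b-1,\\
0,&a\ge b.
\end{cases}
\end{equation}
For compositions $\mu,\nu$ of length $n$, put $M(\mu,\nu)=M_{\mu_1\nu_1}\cdots M_{\mu_n\nu_n}$.
\end{defn}

The operator $M_{ba}$ is homogeneous of degree $b-\chi(b>0)-a$.

\begin{lemma}\label{lem:relations}
For $c>b\ge1$ and $a\ge a'\ge0$,
\begin{gather}
[M_{ba},D_b]_0=0,\qquad [M_{ba},D_c]_1=0,\qquad U_{a'}M_{ba}=M_{ba}U_{a'},\label{eq:easy}\\
U_aM_{ba'}=t\,M_{ba'}U_a+(1-t)\,M_{ba}U_{a'}.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
If $M_{ba}\ne0$, then $a<b$, and $M_{ba}$ is either $K_b$ or $z_{b-1}K_bU_a$ with $a<b-1$. Each factor commutes with $D_b$, $D_c$, and $U_{a'}$, except that $K_bD_c=tD_cK_b$. This gives \eqref{eq:easy}. Applying $[\,\cdot\,,D_b]_2$ to $U_aU_{a'}=U_{a'}U_a$ gives
\[
U_aM_{ba'}+tM_{ba}U_{a'}=U_{a'}M_{ba}+tM_{ba'}U_a,
\]
which is \eqref{eq:key} by the last relation in \eqref{eq:easy}.
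\end{proof}

The graded pieces $V_d$ are finite dimensional. For an operator $A$ of degree $0$, put $\Tr A=\sum_dq^d\tr(A|_{V_d})\in\Q(t)[[q]]$, and give operators of other degrees trace $0$. We regard rational functions of $q$ as Laurent series. Cyclicity of the ordinary trace gives
\begin{equation}\label{eq:cyc}
\Tr(BA)=q^{\deg B}\Tr(AB).
\end{equation}

\subsection{Removing the bottom row}
For $a\ge1$, $p\in[n]$, and $s\in S\subseteq[n]$, define
\[
w_a(p,s;S)=
\begin{cases}
\chi(p=s),&p\in S,\\[4pt]
\dfrac{(1-t)\,q^{a\chi(p>s)}\,t^{|S\cap C(p,s)|}}{1-q^at^{|S|}},&p\notin S.
\end{cases}
\]
Let $m=\ell(\lambda)\ge1$ and $k=\lambda'_2$, and let $\lambda^-=(\lambda_1-1,\ldots,\lambda_k-1)$. For words $\alpha=(\alpha_1,\ldots,\alpha_k)$ and $\beta=(\beta_1,\ldots,\beta_m)$, each with distinct letters, put
\[
w(\alpha,\beta)=\prod_{j=1}^k w_{\lambda_j-1}\big(\alpha_j,\beta_j;\{\beta_j,\ldots,\beta_m\}\big).
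\]

A sorted non-attacking filling $\sigma$ of $\dg(\lambda)$ consists of a sorted non-attacking filling $\sigma^-$ of $\dg(\lambda^-)$, with bottom row $\alpha$ say, placed on a row $\beta$. The row $\beta$ has distinct letters, $\beta_{k+1}<\cdots<\beta_m$, and $\alpha_j\ne\beta_l$ for $j<l$. The last condition fails exactly when $w(\alpha,\beta)=0$. The cell $u=(2,j)$ has $\leg(u)+1=\lambda_j-1$ and $\rarm(u)+1=m-j+1$, so
\begin{equation}\label{eq:factor}
\wt(\sigma)=x_{\beta_1}\cdots x_{\beta_m}\,w(\alpha,\beta)\,\wt(\sigma^-).
\end{equation}

The next lemma produces the factors of $w(\alpha,\beta)$ one at a time. We write $\mu\setminus s$ for $\mu$ with its $s$th entry replaced by $0$.

\begin{lemma}\label{lem:pair}
Let $a\ge1$, and let $\mu,\nu$ be compositions with $\max\mu\le a+1$ and $\max\nu=\nu_p=a$. Let $S=\supp\mu$, and let $K$ be a product of operators $K_b$ with $b>a$. Then
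\[
\Tr\big(M(\mu,\nu)K\big)=\sum_{s:\,\mu_s=a+1}w_a(p,s;S)\,\Tr\big(M(\mu\setminus s,\nu\setminus p)\,K_{a+1}K\big).
\]
\end{lemma}

\begin{proof}
For $s\in S$, \eqref{eq:M} gives $M_{\mu_sa}=\chi(\mu_s=a+1)K_{a+1}$. The operator $K_{a+1}$ commutes with every $M_{ba'}$ that has $b\le a+1$ and $a'\le a$, so it can always be moved to the end of the product. Since $M_{00}=1$, this settles the case $p\in S$.

If $p\notin S$, the $p$th factor is $U_a$. Move it to the right, once around the trace. It commutes with $K$ and with the factors at positions outside $S$. When it passes from the end of the product to the beginning, it gains a factor $q^a$ by \eqref{eq:cyc}. At a position $s\in S$, relation \eqref{eq:key} reads
\[
U_aM_{\mu_s\nu_s}=t\,M_{\mu_s\nu_s}U_a+(1-t)\,\chi(\mu_s=a+1)\,K_{a+1}M_{0\nu_s}.
\]
So $U_a$ either passes and gains a factor $t$, or is absorbed. Absorption at $s$ contributes
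\[
(1-t)\,q^{a\chi(p>s)}\,t^{|S\cap C(p,s)|}\,\Tr\big(M(\mu\setminus s,\nu\setminus p)\,K_{a+1}K\big).
\]
If $U_a$ returns to position $p$, we recover the original trace multiplied by $q^at^{|S|}$. Solving for that trace proves the lemma.
\end{proof}

Put $c_\lambda=\Tr(K_{\lambda_1}\cdots K_{\lambda_m})$. This series has constant term $1$, so it is nonzero.

\begin{prop}\label{prop:rec}
Let $\mu\in S_n\lambda$, and let $\alpha$ be any word of type $\nu\in S_n\lambda^-$. Then
\begin{equation}\label{eq:tworow}
\sum_\beta w(\alpha,\beta)=c_\lambda^{-1}\Tr M(\mu,\nu),
\end{equation}
where $\beta$ runs over the words of type $\mu$ with $\beta_{k+1}<\cdots<\beta_m$. Consequently,
\begin{equation}\label{eq:rec}
F_\mu=c_\lambda^{-1}\Big(\prod_{i\in\supp\mu}x_i\Big)\sum_{\nu\in S_n\lambda^-}\Tr M(\mu,\nu)\;F_\nu.
\end{equation}
\end{prop}

\begin{proof}
Starting from $\Tr M(\mu,\nu)$, apply Lemma~\ref{lem:pair} with $a=\lambda_j-1$ and $p=\alpha_j$ for $j=1,\ldots,k$ in turn, and call the summation index $\beta_j$. The hypotheses hold at each step because $\lambda$ is weakly decreasing. After $k$ steps, $\nu$ has become $0$ and the nonzero entries left in $\mu$ all equal $1$. List their positions as $\beta_{k+1}<\cdots<\beta_m$.

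The set $S$ at step $j$ was $\{\beta_j,\ldots,\beta_m\}$, so the accumulated coefficient is $w(\alpha,\beta)$. Since $M_{10}=K_1$, the remaining trace is $c_\lambda$. This proves \eqref{eq:tworow}. Summing \eqref{eq:factor} over $\beta$ and then over $\sigma^-$ gives \eqref{eq:rec}.
\end{proof}

\begin{example}
Take $\lambda=(2,2)$, $\mu=(2,2,0)$, and $\nu=(1,0,1)$. Then $M(\mu,\nu)=z_1U_1K_2^2$, so the right side of \eqref{eq:tworow} is
\[
(1-q)\sum_{d\ge0}q^d(1-t^d)=\frac{q(1-t)}{1-qt}.
\]
For $\alpha=(1,3)$, this is the weight of the only contributing row $\beta=(1,2)$. For $\alpha=(3,1)$, the rows $(1,2)$ and $(2,1)$ give the same total:
\[
\frac{q(1-t)}{1-qt^2}\cdot\frac{1-t}{1-qt}+\frac{qt(1-t)}{1-qt^2}=\frac{q(1-t)}{1-qt}.
\]
\end{example}

\section{Proof of the compact formula}\label{sec:proof}

\begin{prop}\label{prop:qkz}
The polynomials $(F_\mu)_{\mu\in S_n\lambda}$ form a qKZ family.
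\end{prop}

\begin{proof}
We use induction on $\lambda_1$. For the empty partition, the family consists of the constant $1$. Now let $\lambda$ be nonempty, and assume the claim for $\lambda^-$.

\smallskip
\noindent\emph{Condition (C).} In \eqref{eq:rec}, move the last entries of $\mu$ and $\nu$ to the front, and evaluate at $(qx_n,x_1,\ldots,x_{n-1})$. The monomial gains a factor $q^{\chi(\mu_n>0)}$. By \eqref{eq:cyc}, the trace gains $q^{\mu_n-\chi(\mu_n>0)-\nu_n}$. By induction, $F_\nu$ gains $q^{\nu_n}$. The product of these factors is $q^{\mu_n}$.

\smallskip
\noindent\emph{Condition (E).} Fix $i$ and the entries of $\mu$ and $\nu$ outside positions $i,i+1$. Below, ``symmetric'' refers to $x=x_i$ and $y=x_{i+1}$. Write $F_{aa'}$ for $F_\nu$ with $(\nu_i,\nu_{i+1})=(a,a')$, or for $0$ if this $\nu$ is not in $S_n\lambda^-$. Consider the polynomials with operator coefficients
\[
G_{bc}=\sum_{a,a'\ge0}F_{aa'}\,M_{ba}M_{ca'}.
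\]
When $(\mu_i,\mu_{i+1})=(b,c)$, the part of \eqref{eq:rec} with the chosen outer entries of $\nu$ is
\[
\gamma\,\Tr\big(A\;x^{\chi(b>0)}y^{\chi(c>0)}G_{bc}\;B\big),
\]
where the scalar $\gamma$ and the operators $A,B$ do not involve $x,y$ and do not change when $b,c$ are exchanged. So it suffices to verify (E) for the family $x^{\chi(b>0)}y^{\chi(c>0)}G_{bc}$. After removing factors $xy$, this means that
\begin{gather*}
G_{00},\qquad xG_{b0}+yG_{0b},\\
tG_{b0}+G_{0b},\qquad G_{bb},\qquad G_{cb}+G_{bc},\qquad tyG_{cb}+xG_{bc}
\end{gather*}
are symmetric for $c>b\ge1$.

By induction, $F_{aa}$ is symmetric, and for $a>a'$ so are
\[
\Sigma_1=F_{aa'}+F_{a'a},\qquad \Sigma_2=tyF_{aa'}+xF_{a'a}.
\]
Since the $U$'s commute, $G_{00}$ is symmetric. In $xG_{b0}+yG_{0b}$, the term indexed by $(a,a)$ is $(x+y)F_{aa}M_{ba}U_a$, by \eqref{eq:easy}. For $a>a'$, Lemma~\ref{lem:relations} shows that the terms indexed by $(a,a')$ and $(a',a)$ add up to
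\begin{multline*}
F_{aa'}\big(xM_{ba}U_{a'}+yU_aM_{ba'}\big)+F_{a'a}\big(xM_{ba'}U_a+yU_{a'}M_{ba}\big)\\
=\Sigma_2\,M_{ba'}U_a+\big((x+y)\Sigma_1-\Sigma_2\big)M_{ba}U_{a'}.
\end{multline*}
Hence $xG_{b0}+yG_{0b}$ is symmetric.

The other four expressions follow by taking brackets, which preserves symmetry. By \eqref{eq:leibniz}, \eqref{eq:M}, and \eqref{eq:easy},
\begin{align*}
[G_{00},D_b]_2&=tG_{b0}+G_{0b},\\
[tG_{b0}+G_{0b},D_b]_1&=(1+t)G_{bb},\\
[tG_{b0}+G_{0b},D_c]_2&=t(G_{bc}+G_{cb}),\\
[xG_{b0}+yG_{0b},D_c]_2&=xG_{bc}+tyG_{cb}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:qkz} and Lemma~\ref{lem:qkz}, $\sum_\mu F_\mu$ is a scalar multiple of $P_\lambda(x_1,\ldots,x_n;q,t)$. We check that the coefficient of $x^\lambda$ is $1$.

Let $\sigma$ be sorted and non-attacking, with $x^\sigma=x^\lambda$. Its entries add up to $\sum_jj\lambda_j=\sum_r(1+\cdots+\lambda'_r)$. Since each row has distinct entries, row $r$ must be a permutation of $1,\ldots,\lambda'_r$.

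Suppose that row $r+1$, possibly empty, reads $1,\ldots,k$. By the non-attacking condition, each $j\le k$ appears in row $r$ in one of the first $j$ columns. So row $r$ begins with $1,\ldots,k$, and its other entries increase because $\sigma$ is sorted. Working down from the top, we get $\sigma(r,j)=j$ for every cell. This filling is sorted and non-attacking, and its weight is $x^\lambda$.

Thus \eqref{eq:main} holds in $n$ variables for every $n\ge\ell(\lambda)$, and therefore in the variables $X$.
\end{proof}

\section{Comparison to related formulas}\label{sec:comparison}

\subsection{Unsorted tableaux}
The proof in \cite{Man24} starts from the formula of \cite{Man23},
\begin{equation}\label{eq:unsorted}
P_\lambda(X;q,t)\prod_{h\ge1}[m_h]_t!=\sum_{\sigma\text{ non-attacking}}\wt(\sigma),
\end{equation}
where $m_h$ is the multiplicity of $h$ in $\lambda$ and $[m]_t!=\prod_{i=1}^m(1-t^i)/(1-t)$.

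Section~\ref{sec:operators} alone shows that \eqref{eq:unsorted} is equivalent to \eqref{eq:main}. Define $\widetilde F_\mu$ as we defined $F_\mu$, but without the sorting condition. Permuting $\beta_{k+1},\ldots,\beta_m$ does not change $w(\alpha,\beta)$, and each inversion among these letters adds $1$ to $\coquinv$. Since \eqref{eq:tworow} holds for every $\alpha$, the polynomials $\widetilde F_\mu$ satisfy \eqref{eq:rec} with an extra factor $[m_1]_t!$. By induction, $\widetilde F_\mu=F_\mu\prod_h[m_h]_t!$.

A reader who takes \eqref{eq:unsorted} as known, as \cite{Man24} does, therefore needs neither Lemma~\ref{lem:qkz} nor Section~\ref{sec:proof}. With them, \eqref{eq:unsorted} is reproved as well.

\subsection{Multiline queues and ASEP polynomials}
In the language of multiline queues, \eqref{eq:tworow} says that particles with equal labels may be paired in any order. For the nontrivial pairings this is \cite[Lemma 2.1]{CMW22}, and at $q=1$ it is contained in \cite{Mar20}.

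\begin{proof}[Proof of Corollary~\ref{cor:asep}]
By \eqref{eq:hecke}, a family satisfying Definition~\ref{def:qkz} is a qKZ family in the sense of \cite[Definition 1.18]{CMW22}, and it is determined by its member indexed by $\lambda$. That member is a scalar multiple of the nonsymmetric Macdonald polynomial $E_\lambda$ \cite[Lemma 1.23]{CMW22}. The ASEP polynomials are the qKZ family in which this member equals $E_\lambda$, that is, has coefficient $1$ on $x^\lambda$.

The unique filling found in the proof of Theorem~\ref{thm:main} has a bottom row of type $\lambda$, so $F_\lambda$ has coefficient $1$ on $x^\lambda$. By Proposition~\ref{prop:qkz}, $F_\mu=f_\mu$ for all $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM23} A. Ayyer, O. Mandelshtam, and J. B. Martin, \emph{Modified Macdonald polynomials and the multispecies zero-range process: I}, Algebr. Comb. \textbf{6} (2023), 243--284.

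\bibitem{CGW15} L. Cantini, J. de Gier, and M. Wheeler, \emph{Matrix product formula for Macdonald polynomials}, J. Phys. A \textbf{48} (2015), 384001.

\bibitem{CMW22} S. Corteel, O. Mandelshtam, and L. Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. \textbf{144} (2022), 395--436.

\bibitem{Gau60} M. Gaudin, \emph{Une d\'emonstration simplifi\'ee du th\'eor\`eme de Wick en m\'ecanique statistique}, Nuclear Phys. \textbf{15} (1960), 89--91.

\bibitem{HHL05} J. Haglund, M. Haiman, and N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem{JM95} M. Jimbo and T. Miwa, \emph{Algebraic analysis of solvable lattice models}, CBMS Regional Conference Series in Mathematics 85, Amer. Math. Soc., 1995.

\bibitem{JL26} E. Y. Jin and X. Lin, \emph{Combinatorial formulas for Macdonald polynomials by superizations}, arXiv:2602.12672.

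\bibitem{KT07} M. Kasatani and Y. Takeyama, \emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, Funkcial. Ekvac. \textbf{50} (2007), 491--509.

\bibitem{KOS24} A. Kuniba, M. Okado, and T. Scrimshaw, \emph{A strange five vertex model and multispecies ASEP on a ring}, arXiv:2408.12092.

\bibitem{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Man23} O. Mandelshtam, \emph{New formulas for Macdonald polynomials via the multispecies exclusion and zero range processes}, arXiv:2508.04666.

\bibitem{Man24} O. Mandelshtam, \emph{Probabilistic operators for non-attacking tableaux and a compact formula for the symmetric Macdonald polynomials}, arXiv:2401.17223, version of May 2025.

\bibitem{Mar20} J. B. Martin, \emph{Stationary distributions of the multi-type ASEP}, Electron. J. Probab. \textbf{25} (2020), paper no. 43.

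\bibitem{PEM09} S. Prolhac, M. R. Evans, and K. Mallick, \emph{The matrix product solution of the multispecies partially asymmetric exclusion process}, J. Phys. A \textbf{42} (2009), 165004.

\end{thebibliography}

\end{document}
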